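\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dG}{\vec{\Gamma}}
\newcommand{\tcov}{t_{\mathrm{cov}}}
\newcommand{\both}[1]{\overleftrightarrow{#1}}

\title{Directed Hamilton cycles in the trace of a random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Run a random walk on a graph, and record each edge in the direction in which it is crossed. When does the resulting digraph first contain a directed Hamilton cycle? Frieze, Krivelevich, Michaeli and Peled asked whether, on the complete graph, this typically happens one step after the walk has visited every vertex. We show that it does. More generally, on every sufficiently pseudorandom graph, even one of bounded degree, the cycle appears as soon as the walk has crossed two different edges at each vertex. We also prove the corresponding result for edge-disjoint Hamilton cycles.
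\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $G$ be a connected graph on $n$ vertices. A random walk $W_0,W_1,\dotsc$ on $G$ has transition matrix $P$, where $P(x,y)=1/d(x)$ for each edge $xy$. We call $G$ \emph{$(K,\lambda)$-pseudorandom} if its maximum degree is at most $K$ times its minimum degree, and every eigenvalue of $P$ other than the top one has absolute value at most $\lambda$. For regular graphs this is the usual notion of a spectral expander. Given $\lambda>0$, the condition holds with high probability for random $d$-regular graphs when $d$ is a large constant \cite{Friedman}. It also holds with high probability for $G_{n,p}$ when $p\geq(1+c)\log n/n$, with $K$ depending only on $c>0$ \cite{HKP}.

The \emph{directed trace} $\dG_t$ of the walk is the digraph on $V(G)$ with arcs $W_0W_1,\dotsc,W_{t-1}W_t$. The \emph{trace} $\Gamma_t$ is the simple graph obtained by forgetting the directions. Let $\tau_k$ be the first time at which $\Gamma_t$ has minimum degree at least $k$. Thus $\tau_1$ is the time at which the last vertex is reached, and there can be no Hamilton cycle, directed or not, before time $\tau_2$.

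When $G=K_n$, Frieze, Krivelevich, Michaeli and Peled \cite{FKMP} proved that with high probability $\Gamma_t$ becomes Hamiltonian at time $\tau_1+1$. They asked whether $\dG_t$ has a directed Hamilton cycle at this same moment, and what happens on pseudorandom graphs. There is a natural plan for answering both questions.
\begin{enumerate}
\item[(1)] Well before time $\tau_1$, the walk has left almost every vertex many times, each time along a uniformly random edge. So the directed trace contains a random subdigraph of $G$, which should have a cycle through all of these vertices.
\item[(2)] The remaining vertices are few and far apart. Each can be spliced into the cycle as soon as it has a way in and a different way out.
\end{enumerate}

Two things stand in the way. The standard method of finding Hamilton cycles in sparse expanders repeatedly reverses segments of paths, which is not allowed in a digraph. Moreover, the exceptional vertices and their edges are determined by the whole walk, so we cannot condition on them and still regard the rest of the trace as random. We deal with the second problem using the list model of Barber and Long \cite{BL}. This model also supplies enough independence for a coupling which deals with the first.

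\begin{theorem}\label{thm:main}
For every $K\geq1$ there exists $\lambda>0$ such that the following holds. Let $G$ be an $n$-vertex $(K,\lambda)$-pseudorandom graph, and start a random walk at any vertex of $G$. Then, with probability $1-o(1)$, $\dG_{\tau_2}$ contains a directed Hamilton cycle. Moreover, if the minimum degree of $G$ is $\omega(\log n)$, then $\tau_2=\tau_1+1$ with probability $1-o(1)$.
\end{theorem}

Taking $G=K_n$ answers the first question. Some condition on the degrees is needed for the `moreover' statement, since the walk may leave the last vertex along the edge by which it arrived.

In fact the longest cycle is as long as the degrees allow from about halfway through the covering process. Write $\tcov=\E\tau_1$.

\begin{theorem}\label{thm:core}
Given $K\geq1$ and $\epsilon>0$ there exists $\lambda>0$ such that the following holds for a random walk from any vertex of an $n$-vertex $(K,\lambda)$-pseudorandom graph. With probability $1-o(1)$, for every $t\geq(1/2+\epsilon)\tcov$, the digraph $\dG_t$ has a directed cycle containing every vertex of degree at least $2$ in $\Gamma_t$.
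\end{theorem}

The same proof finds several cycles at once. We call directed cycles \emph{edge-disjoint} if they share no edge even after directions are forgotten.

\begin{theorem}\label{thm:packing}
Given $K\geq1$ and $k\in\mathbb N$ there exists $\lambda>0$ such that the following holds for a random walk from any vertex of an $n$-vertex $(K,\lambda)$-pseudorandom graph. With probability $1-o(1)$,
\begin{enumerate}
\item[(i)] $\Gamma_{\tau_{2k}}$ contains $k$ edge-disjoint Hamilton cycles;
\item[(ii)] $\dG_t$ contains $k$ edge-disjoint directed Hamilton cycles at the first time $t$ when every vertex has $k$ in-neighbours and $k$ out-neighbours, all distinct.
\end{enumerate}
\end{theorem}

In Section~\ref{sec:list} we describe the list model and use it to show that the frequently visited vertices expand. In Section~\ref{sec:rare} we show that the other vertices are far apart. Section~\ref{sec:cycle} contains a deterministic criterion for a digraph to be Hamiltonian. We combine these in Section~\ref{sec:hitting}, leaving only the `moreover' statement of Theorem~\ref{thm:main}, which is proved in Section~\ref{sec:degree}.

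Results of this kind go back to Bollob\'as \cite{Bollobas} and Ajtai, Koml\'os and Szemer\'edi \cite{AKS}, who added the edges of $K_n$ in a uniformly random order. That process was studied for edge-disjoint cycles by Bollob\'as and Frieze \cite{BF}, for digraphs by Frieze \cite{Frieze}, and for pseudorandom host graphs, most recently, by Chen, Chen, Im and Wang \cite{CCIW}. For random walks, it was shown in \cite{FKMP} that the undirected trace on $G_{n,p}$ is Hamiltonian after $(1+\epsilon)n\log n$ steps if $p\geq C(\epsilon)\log n/n$. Chen and Wang \cite{CW} recently proved the same for regular graphs with $\lambda$ small in terms of $\epsilon$. As far as we know, the hitting time was previously known only for the undirected trace on $K_n$.

Our proof relies on the theorem of Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov \cite{DMMPS} on Hamilton paths in undirected expanders. The idea of applying McDiarmid's coupling \cite{McDiarmid} on top of a fixed digraph, whose arcs are used to cover the troublesome vertices, comes from Montgomery's work on random digraphs \cite{Mon1,Mon2}.

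Throughout, $n$ is large and $\lambda$ is small in terms of all the other constants. Implicit constants may depend on $K$, $k$ and $\epsilon$, but not on $G$ or $W_0$. Logarithms are natural unless a base is shown, and we leave out floors and ceilings where they do not matter.

\section{The list model}
\label{sec:list}

Let $G$ be $(K,\lambda)$-pseudorandom, with vertex set $V$ and minimum degree $d$. The stationary distribution $\pi(v)=d(v)/2e(G)$ satisfies $1/Kn\leq\pi(v)\leq K/n$. We use two standard consequences of the spectral theorem:
\begin{align}
|P^t(x,y)-\pi(y)|&\leq\sqrt K\,\lambda^t, \label{eq:mixing}\\
\Big|\sum_{x\in X}\pi(x)P(x,Y)-\pi(X)\pi(Y)\Big|&\leq\lambda\sqrt{\pi(X)\pi(Y)}. \label{eq:edges}
\end{align}
The sum in \eqref{eq:edges} equals $e_G(X,Y)/2e(G)$. By \eqref{eq:mixing} we have $1/d\leq K/n+\sqrt K\lambda$, so we may assume that $d$ exceeds any given constant.

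Following \cite{BL}, give each vertex $x$ an infinite list $L_x$ of uniformly random neighbours of $x$, all entries being independent. We generate the walk by sending it, on its $j$th departure from $x$, to the $j$th entry of $L_x$. The directed trace then consists of an initial segment of each list. The lengths of these segments depend on the lists in a complicated way. But once we know that a segment has length at least $\ell$, we may use any property that the first $\ell$ entries are likely to have.

By the out-neighbours of a set $X$ we mean all vertices receiving an arc from $X$, including any that lie in $X$. In-neighbours are defined similarly.

\begin{lemma}\label{lem:expansion}
Given $A\in\mathbb N$ and $\delta>0$ there exists $\gamma>0$ such that the following holds for $\lambda$ sufficiently small. Let $\ell=\delta\log n$ and fix a time $t$. With probability $1-o(1)$, every set $X$ of at most $\gamma n$ vertices, each appearing more than $\ell$ times among $W_1,\dotsc,W_t$, has at least $A|X|$ out-neighbours and at least $A|X|$ in-neighbours in $\dG_t$.
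\end{lemma}

\begin{proof}
Fix sets $X$ and $Y$ with $|X|=s\leq\gamma n$ and $|Y|=As$. By \eqref{eq:edges},
\[
\frac1s\sum_{x\in X}P(x,Y)\leq K^3A\gamma+K^2\lambda\sqrt A\leq e^{-(A+4)/\delta}
\]
if $\gamma$ and $\lambda$ are small enough. The probability that the first $\ell$ entries of $L_x$ lie in $Y$ for every $x\in X$ is $\prod_{x\in X}P(x,Y)^\ell$. By the AM--GM inequality this is at most $n^{-(A+4)s}$. There are at most $n^{(A+1)s}$ choices of $X$ and $Y$. So, with probability $1-O(n^{-3})$, every set $X$ of at most $\gamma n$ vertices, each of which the walk has left at least $\ell$ times by time $t$, has at least $A|X|$ out-neighbours. This holds for any distribution of $W_0$.

If $W_0$ has distribution $\pi$, then $W_t,\dotsc,W_0$ is also a random walk on $G$. The corresponding statement for in-neighbours therefore fails with probability $O(n^{-3})$. Conditioning on the value of $W_0$ multiplies this by at most $Kn$.
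\end{proof}

The lists also contain a digraph with exactly independent arcs. For a graph $F$, let $F_p$ be obtained by keeping each edge independently with probability $p$. Let $\vec F_p$ be obtained by keeping each of the two orientations of each edge independently with probability $p$. Suppose that at each $x$ we read a segment of $L_x$ whose length is an independent Poisson variable of mean $\kappa d(x)/d$. The numbers of times that the different arcs are seen are then independent Poisson variables of mean $\kappa/d$. So the arcs seen form a copy of $\vec G_p$ with
\begin{equation}\label{eq:p}
p=1-e^{-\kappa/d}.
\end{equation}

This is useful because of McDiarmid's coupling \cite{McDiarmid}, whose short proof we recall. For a graph $H$, write $\both H$ for the digraph containing both orientations of every edge of $H$. We call a digraph \emph{Hamiltonian} if it has a directed Hamilton cycle.

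\begin{lemma}\label{lem:coupling}
Let $D$ be a digraph and $F$ a graph on the same set of at least three vertices. Then
\[
\Prob\big(D\cup\vec F_p\text{ is Hamiltonian}\big)\geq\Prob\big(D\cup\both{F_p}\text{ is Hamiltonian}\big).
\]
\end{lemma}

\begin{proof}
Pass from $\both{F_p}$ to $\vec F_p$ by changing the rule for one edge $e$ at a time, and condition on the outcomes at all other edges. Either the outcome at $e$ is irrelevant, or the digraph is not yet Hamiltonian but becomes so when both orientations of $e$ are added. In the second case one of the two orientations is enough, as no Hamilton cycle uses both. The conditional probability of success is then $p$ before the change and at least $p$ after it.
\end{proof}

\section{Rare vertices}
\label{sec:rare}

We next control how much of each list is read. For $X\subseteq V$ and a set of times $J$, let $\nu_X(J)$ be the number of $j\in J$ with $W_j\in X$. Our first estimate uses an argument of the type introduced by Le\'on and Perron \cite{LP}.

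\begin{lemma}\label{lem:mgf}
Let $0<\alpha<1/2$ and let $\lambda$ be sufficiently small. Suppose that $W_0$ has distribution $\pi$, that $1\leq|X|\leq2$ and that $0<z\leq2$. Then, for every $t\geq1$,
\[
\E z^{\nu_X((0,t])}\leq2e^{(z-1+\alpha)\pi(X)t}.
\]
\end{lemma}

\begin{proof}
Let $w$ equal $z$ on $X$ and $1$ elsewhere. Put $\mu=\pi(X)=O(1/n)$ and $\rho=e^{(z-1+\alpha)\mu}$. Write $\pi(f)$ for the mean of a function $f$, and take inner products in $L^2(\pi)$. Expanding in $\mu$ gives
\[
(1-\lambda)\,\pi\Big(\frac{w}{\rho-\lambda w}\Big)=1+\mu\Big(\frac{1-z-\alpha}{1-\lambda}-\frac{1-z}{1-\lambda z}\Big)+O(\mu^2).
\]
The coefficient of $\mu$ tends to $-\alpha$ as $\lambda\to0$, uniformly in $z$, so the left side is at most $1$. For any $f$ and $g=\sqrt w f$, Cauchy--Schwarz now gives $(1-\lambda)\pi(g)^2\leq\pi((\rho-\lambda w)f^2)$. Hence
\[
|\langle g,Pg\rangle|\leq(1-\lambda)\pi(g)^2+\lambda\pi(g^2)\leq\rho\,\pi(f^2).
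\]
So the self-adjoint operator $\tilde P=\sqrt wP\sqrt w$ has norm at most $\rho$. The expectation in the lemma is $\langle\sqrt w,\tilde P^{t-1}\sqrt w\rangle\leq\pi(w)\rho^{t-1}\leq2\rho^t$.
\end{proof}

We need a version in which the ends of the walk are prescribed.

\begin{corollary}\label{cor:bridge}
Let $\alpha$, $\lambda$ and $X$ be as above, and put $\rho=e^{-(1-2\alpha)\pi(X)}$. For all vertices $x,y$, all times $t\leq t'$ and every interval $J\subseteq(t,t']$,
\begin{align}
\E\big[\alpha^{\nu_X(J)}\mid W_t=x\big]&\leq8\rho^{|J|}, \label{eq:free}\\
\E\big[\alpha^{\nu_X(J)}\mathbf 1_{\{W_{t'}=y\}}\mid W_t=x\big]&\leq16K\rho^{|J|}\big(n^{-1}+2^{-(t'-t)}\big). \label{eq:tied}
\end{align}
\end{corollary}

\begin{proof}
Let $s=3\log_2n$. Then $\rho^{2s}\geq1/2$, and \eqref{eq:mixing} shows that $P^j(u,v)\leq2\pi(v)$ for all $u,v$ and $j\geq s$. If $|J|\leq2s$, bound $\alpha^{\nu_X(J)}$ by $1$ and use \eqref{eq:mixing}.

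Otherwise ignore the first $s$ and last $s$ times in $J$. The walk begins the middle section with a distribution bounded by $2\pi$. By Lemma~\ref{lem:mgf} with $z=\alpha$, this section contributes at most $4\rho^{|J|-2s}\leq8\rho^{|J|}$. Whatever happens up to the end of it, the probability that $W_{t'}=y$ is at most $2K/n$.
\end{proof}

We now fix the time scale. Define $t^*$ by
\[
\sum_{v\in V}p_v=1,\qquad\text{where }p_v=e^{-\pi(v)t^*}.
\]
Convexity gives $t^*\geq n\log n$, and the lower bound on $\pi$ gives $t^*\leq Kn\log n$. In particular $p_v\leq n^{-1/K}$ for every $v$. Let $0<\epsilon\leq1/4$, and set
\[
t_1=(1/2+\epsilon/4)t^*,\qquad t_2=(1/2+\epsilon/2)t^*,\qquad T=3Kn\log n.
\]

\begin{lemma}\label{lem:cover}
We have $\tcov\geq(1-\epsilon/2)t^*$, and $\tau_1/\tcov\to1$ in probability. In particular $(1/2+\epsilon)\tcov\geq t_2$, and $\tau_1\geq t_2$ with probability $1-o(1)$.
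\end{lemma}

\begin{proof}
For $u\neq v$, let $h(u,v)$ be the expected time to reach $v$ from $u$. The identity $\pi(v)h(u,v)=\sum_{t\geq0}(P^t(v,v)-P^t(u,v))$ (see \cite[Chapter 2]{AF}) and \eqref{eq:mixing} give
\[
|\pi(v)h(u,v)-1|\leq4\sqrt K\lambda\leq\epsilon/10.
\]
Split $V$ into $O(1)$ classes, on each of which $\pi$ varies by a factor of at most $1+\epsilon/10$. Some class $S$ has $\sum_{v\in S}p_v=\Omega(1)$. Writing $\pi_0=\min_{v\in S}\pi(v)$, we deduce that $\log|S|\geq\pi_0t^*-O(1)$.

Matthews' bound (see \cite[Chapter 2]{AF}) says that the expected time to cover the graph from the worst starting vertex is at least $\min_{u\neq v\in S}h(u,v)\cdot\log|S|$. This is at least $(1-\epsilon/5)t^*-O(n)$. Changing the starting vertex alters the expectation by at most $\max h=O(n)$, which proves the first claim. The second follows from Aldous's theorem \cite{Aldous} that $\tau_1/\tcov\to1$ in probability whenever $\tcov/\max h\to\infty$.
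\end{proof}

Put $\alpha=\epsilon/20$, and choose $\delta>0$ so that $\ell=\delta\log n$ satisfies $\alpha^{-\ell}=n^{\epsilon/16K}$. Call a vertex \emph{rare} if it appears at most $\ell$ times among $W_1,\dotsc,W_{t_1}$, and let $U$ be the set of rare vertices.

\begin{lemma}\label{lem:rare}
With probability $1-o(1)$,
\begin{enumerate}
\item[(i)] $|U|\leq n^{2/3}$ and $W_0\notin U$;
\item[(ii)] no two vertices of $U$ are joined in $\Gamma_T$ by a path with at most four edges;
\item[(iii)] every vertex appears more than $\ell$ times, but only $O(\log n)$ times, among $W_1,\dotsc,W_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q_v=p_v^{1/2+\epsilon/16}$. Since $(1-2\alpha)(1/2+\epsilon/4)\geq1/2+\epsilon/8$ and $\alpha^{-\ell}\leq p_v^{-\epsilon/16}$, we have
\begin{equation}\label{eq:q}
\alpha^{-\ell}e^{-(1-2\alpha)\pi(v)t_1}\leq q_v.
\end{equation}
Also $\sum_vq_v^2\leq\max_vp_v^{\epsilon/8}\leq n^{-\epsilon/8K}$. By \eqref{eq:free} and Markov's inequality, $\Prob(v\in U)\leq8q_v=o(1)$. By Cauchy--Schwarz, $\E|U|\leq8\sqrt n$. This proves (i).

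For (ii), fix a path in $G$ with $1\leq r\leq4$ edges and ends $u,v$, and let $X=\{u,v\}$. If this path lies in $\Gamma_T$, then there are times $0\leq j_1<\dots<j_r<T$ such that the steps $W_{j_i}W_{j_i+1}$ traverse its edges. There are at most $2^rr!$ choices of the order and directions in which they do so. Fix such a choice and the times, and call the resulting event $\mathcal E$.

Apply \eqref{eq:tied} to each of the intervals $(0,j_1],(j_1+1,j_2],\dotsc,(j_{r-1}+1,j_r]$, whose lengths we call $g_1,\dotsc,g_r$. Apply \eqref{eq:free} to $(j_r+1,T]$. In each case take $J$ to be the part of the interval lying in $(0,t_1]$. These parts cover all but at most $r$ of the times in $(0,t_1]$, and each prescribed step has probability at most $1/d$. By the Markov property,
\[
\E\big[\alpha^{\nu_X((0,t_1])}\mathbf 1_{\mathcal E}\big]\leq8\rho^{t_1-r}\prod_{i=1}^r\frac{16K}{d}\big(n^{-1}+2^{-g_i}\big).
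\]
If $u$ and $v$ are both rare then $\nu_X((0,t_1])\leq2\ell$. Sum over $0\leq g_1,\dotsc,g_r<T$ and use \eqref{eq:q}. The probability that the path lies in $\Gamma_T$ and has both ends rare is therefore
\[
O\big((\log n/d)^r\alpha^{-2\ell}\rho^{t_1}\big)=O\big((\log n/d)^r(q_u^2+q_v^2)\big).
\]
At most $(Kd)^r$ paths with $r$ edges start at any one vertex. So (ii) fails with probability $O(\log^4n)\sum_vq_v^2=o(1)$.

For (iii), \eqref{eq:free} shows that a given vertex appears at most $\ell$ times with probability at most $8\alpha^{-\ell}n^{-3(1-2\alpha)}=O(n^{-2})$. Next apply Lemma~\ref{lem:mgf} with $z=2$, losing a factor of $Kn$ for conditioning on $W_0$. The probability that a given vertex appears at least $b$ times is at most $2Kn\,2^{-b}e^{2KT/n}$, which is $O(n^{-2})$ for some $b=O(\log n)$.
\end{proof}

\section{One-way and two-way edges}
\label{sec:cycle}

Lemma~\ref{lem:coupling} allows us to pretend that some edges can be used in either direction. In this section we show that a very weak condition on these two-way edges is enough for a Hamilton cycle, provided that small sets expand along the one-way edges.

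Write $N_H(X)$ for the set of vertices with a neighbour in $X$. A graph is \emph{$m$-joined} if there is an edge between any two disjoint sets of at least $m$ vertices. We use the following result, proved in \cite[Theorem 7.1]{DMMPS}.

\begin{theorem}\label{thm:expander}
For every sufficiently large $C$ the following holds. Let $H$ be an $(n/2C)$-joined graph on $n\geq3$ vertices in which $|N_H(X)\setminus X|\geq C|X|$ whenever $|X|<n/2C$. Then any two vertices of $H$ are the ends of a Hamilton path.
\end{theorem}

Fix such an integer $C\geq2$, and put $c=C+1$ and $M=100c$.

\begin{lemma}\label{lem:hamilton}
Let $m\geq1$, and let $D$ be a digraph and $H$ an $m$-joined graph on the same set of $n\geq Mm$ vertices. Suppose that every set $X$ of at most $m$ vertices has at least $6|X|$ out-neighbours and at least $6|X|$ in-neighbours in $D$. Then $D\cup\both H$ is Hamiltonian.
\end{lemma}

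We will cover the vertices that expand badly in $H$ by a single directed path, in such a way that Theorem~\ref{thm:expander} applies to what is left. To preserve expansion we use the method of Friedman and Pippenger \cite{FP}, with the `rolling back' refinement described in \cite{DKN}.

\begin{proof}
Let $B$ be a largest set with $|B|\leq2m$ and $|N_H(B)\setminus B|\leq3c|B|$. Since $H$ is $m$-joined, any set $X$ with $|X|\geq m$ has $|X\cup N_H(X)|>n-m$. It follows that $|B|<m$. For a set $X$ disjoint from $B$ we have
\begin{equation}\label{eq:outside}
|N_H(X)\setminus B|\geq
\begin{cases}
3c|X|&\text{if }|X|\leq m,\\
n-3m&\text{if }|X|\geq m.
\end{cases}
\end{equation}
The first bound follows from the maximality of $B$, and the second from applying joinedness to $m$ vertices of $X$.

\medskip\noindent
\emph{Claiming vertices.} We give each vertex one or two \emph{ports}, each with a capacity and a set of targets. A vertex $v\in B$ has two ports of capacity $2$. The targets of one are the out-neighbours of $v$ in $D$, and the targets of the other are its in-neighbours. A vertex $v\notin B$ has one port of capacity $c$, with targets $N_H(v)\setminus B$.

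A port may \emph{claim} targets, up to its capacity, but no vertex may be claimed by two ports. Let $Z$ be the set of vertices currently claimed, and let $f(a)$ be the unused capacity of the port $a$. For a set $X$ of ports, let $N(X)$ be the set of their targets, and put
\[
\sigma(X)=|N(X)\setminus Z|-\sum_{a\in X}f(a).
\]
The current state is \emph{good} if $\sigma(X)\geq0$ whenever $|X|\leq6m$.

The state with nothing claimed is good. Indeed, split $X$ into the three kinds of port. By \eqref{eq:outside} and the hypothesis on $D$, each part has at least three times as many targets as its total capacity, and one of the parts holds at least a third of the capacity of $X$. We may move between good states in two ways.
\begin{enumerate}
\item[(a)] Any claimed vertex may be released.
\item[(b)] If $|Z|\leq n/2$ and $f(a)>0$, then there is a new vertex which $a$ may claim.
\end{enumerate}
For (a), note that releasing a vertex leaves $\sigma(X)$ unchanged if $X$ contains the port which had claimed it, and cannot decrease $\sigma(X)$ otherwise.

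For (b), call $X$ \emph{tight} if $|X|\leq6m$ and $\sigma(X)=0$. If $3m\leq|X|\leq6m$, then $X$ contains the ports of at least $m$ vertices outside $B$. So $\sigma(X)\geq n/2-3m-6cm>0$ by \eqref{eq:outside}. Thus tight sets have size less than $3m$. As $\sigma$ is submodular and the state is good, the union of two tight sets is tight. Let $X^*$ be the union of all tight sets not containing $a$. Since $\sigma(X^*)=0$, $\sigma(X^*\cup\{a\})\geq0$ and $f(a)>0$, the port $a$ has a target outside $Z\cup N(X^*)$. Claiming it does not change $\sigma(X)$ if $a\in X$ or if $X$ is tight, and lowers every other value by at most $1$. This proves (b).

\medskip\noindent
\emph{Covering $B$.} Using (b), let each port of each vertex of $B$ claim two vertices. Draw an arrow from each $v\in B$ to the four vertices claimed by its ports. No vertex receives two arrows, so the directed cycles formed by the arrows are vertex-disjoint. Erase one arrow from each cycle. Each $v\in B$ loses at most one of its arrows, so it still points to an out-neighbour $\phi^+(v)$ and an in-neighbour $\phi^-(v)$. The arrows to these vertices form a rooted forest, in which each vertex of $B$ has two children and the other vertices have none.

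Take a root $v\in B$. Apply $\phi^+$ repeatedly to $v$ until we leave $B$, and do the same with $\phi^-$. The vertices obtained form a directed path in $D$ through $v$. After deleting them, every remaining vertex of $B$ still has both its children, so we can repeat. We obtain fewer than $m$ disjoint directed paths that cover $B$, and whose ends are claimed vertices outside $B$.

\medskip\noindent
\emph{Joining the paths.} We merge these paths one pair at a time, keeping the state good and maintaining the following properties. The paths cover $B$, lie in $B\cup Z$ and have their ends outside $B$. Also, a vertex outside $B$ has used some of its capacity only if it is an interior vertex of a path.

Suppose that there are $r\geq2$ paths. Let $q=\lfloor r/2\rfloor$ and $h=\lceil\log_2(m/q)\rceil$. Take the last vertices of $q$ paths and the first vertices of $q$ other paths. Using (b), grow from each of these vertices a complete binary tree of depth $h$ in $H$, with each vertex claiming its children. This claims at most $8m$ new vertices, none of them in $B$. Each of the two families of trees has at least $m$ leaves, so some edge of $H$ joins a leaf of one family to a leaf of the other. We therefore have a path in $H$, with $2h$ interior vertices, from the last vertex of one of our paths to the first vertex of another. Use it to merge these two paths, and release all the other vertices just claimed.

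Between mergers, the number of claimed vertices is at most
\[
4m+2\sum_{r=1}^m\big(1+\log_2(3m/r)\big)\leq4m+2m\big(1+\log_2(3e)\big)<13m.
\]
So $|Z|\leq21m\leq n/2$ throughout, as required for (b). We end with a single directed path $Q$ in $D\cup\both H$.

\medskip\noindent
\emph{Closing the cycle.} Let $H'$ be obtained from $H$ by deleting the interior vertices of $Q$, and let $n'\geq n-14m$ be its order. Then $H'$ avoids $B$ and contains every vertex outside $B\cup Z$, and its vertices have used none of their capacity. Since the state is good, every $X\subseteq V(H')$ with $|X|\leq m$ has
\[
|N_{H'}(X)\setminus X|\geq(c-1)|X|=C|X|.
\]
If $m<|X|<n'/2C$, then joinedness gives $|N_{H'}(X)\setminus X|\geq n'-m-|X|\geq C|X|$. Finally, $m\leq n'/2C$. By Theorem~\ref{thm:expander}, $H'$ has a Hamilton path from the last vertex of $Q$ to the first. Together with $Q$ it forms a directed Hamilton cycle.

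If $B$ is empty then there is no path $Q$, but the same verification applies with $H'=H$. We then apply Theorem~\ref{thm:expander} to two adjacent vertices.
\end{proof}

\begin{corollary}\label{cor:sprinkle}
Let $D$, $m$ and $n$ be as in Lemma~\ref{lem:hamilton}. Let $F$ be a graph on the same vertices, with at least $s$ edges between any two disjoint sets of size $m$. Then $D\cup\vec F_p$ is Hamiltonian with probability at least $1-4^n(1-p)^s$.
\end{corollary}

\begin{proof}
The graph $F_p$ is $m$-joined with at least this probability. Apply Lemmas~\ref{lem:hamilton} and~\ref{lem:coupling}.
\end{proof}

\section{Hitting times}
\label{sec:hitting}

We now return to the walk. Its first $t_1$ steps will provide the digraph $D$, and the steps between times $t_1$ and $t_2$ will provide the random arcs. We cannot tell at time $t_1$ which of the later list entries will be read, or which edges will eventually serve the rare vertices. As in \cite{BL}, we avoid conditioning on such information by proving a bound strong enough to be summed over all the possibilities.

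A \emph{patch} is a set $U'\subseteq U$ together with an ordered pair $(a_u,b_u)$ of distinct vertices for each $u\in U'$. It is \emph{local} if $a_u$ and $b_u$ are always neighbours of $u$ in $\Gamma_T$. A directed cycle \emph{follows} the patch if its vertex set is $(V\setminus U)\cup U'$ and it contains the arcs $a_uu$ and $ub_u$ for every $u\in U'$.

\begin{proposition}\label{prop:patch}
Fix $k\in\mathbb N$ and $0<\epsilon\leq1/4$, and let $\lambda$ be sufficiently small. With probability $1-o(1)$, for any $k$ local patches there are directed cycles $C_1,\dotsc,C_k$ following them, whose parts outside $U$ lie in $\dG_{t_2}$ and are pairwise edge-disjoint.
\end{proposition}

\begin{proof}
Let $\gamma$ be given by Lemma~\ref{lem:expansion} for $A=2k+9$ and the value of $\delta$ chosen in Section~\ref{sec:rare}. Put $m=\min(\gamma,1/2M)\,n$. Condition on $W_0,\dotsc,W_{t_1}$, which determines $U$. We may assume that $|U|\leq n^{2/3}$ and that the conclusion of Lemma~\ref{lem:expansion} holds at time $t_1$.

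Given a patch, write $Z=U\cup\{a_u,b_u:u\in U'\}$. Call the patch \emph{sparse} if the vertices $a_u,b_u$ are all distinct and outside $U$, and every vertex outside $U$ has at most three neighbours in $Z$ in the graph $\Gamma_{t_1}$. Whether a patch is sparse depends only on the first $t_1$ steps. If Lemma~\ref{lem:rare}(ii) holds then every local patch is sparse, because no vertex can be within distance $2$ of two rare vertices in $\Gamma_T$.

Generate the rest of the walk from a fresh set of lists, and let $\kappa=\log\log n$. At the start of the list at $x$, mark off $k$ consecutive segments whose lengths are independent Poisson variables of mean $\kappa d(x)/d$. The $i$th segments form a digraph $D_i$. The digraphs $D_1,\dotsc,D_k$ are independent copies of $\vec G_p$, with $p$ as in \eqref{eq:p}.

Let $R_0$ be the set of vertices whose marked entries have not all been read by time $t_2$. A given vertex has at most $2kK\kappa$ marked entries with probability $1-o(1)$. Since $t_2-t_1=\Omega(n\log n)$, \eqref{eq:free} shows that it is left at least this many times between $t_1$ and $t_2$ with probability $1-o(1)$. So $\E|R_0|=o(n)$, and $|R_0|\leq m/4$ with probability $1-o(1)$.

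Now \emph{fix} $k$ sparse patches and a set $R$ of at most $m/4$ vertices. We try to construct the cycles in turn, with $C_i$ determined by $D_1,\dotsc,D_i$. Suppose that we have found $C_1,\dotsc,C_{i-1}$. Delete their edges from $G$, and both orientations of these edges from $\dG_{t_1}$. This removes at most $kn$ edges in total, and at most $2k$ at any vertex.

Let $U'$, $a_u$, $b_u$ and $Z$ refer to the $i$th patch. Define a digraph $D$ on $(V\setminus Z)\cup U'$ by contracting each path $a_uub_u$, as follows. Inside $V\setminus Z$ use the remaining arcs of $\dG_{t_1}$. For $x\notin Z$ and $u\in U'$, include the arc $xu$ if $xa_u$ remains, and the arc $ux$ if $b_ux$ remains. The order of $D$ is at least $n/2\geq Mm$.

Let $X$ be a set of at most $m$ vertices of $D$. Replacing each $u\in X\cap U'$ by $b_u$ gives a set of $|X|$ vertices, none of them rare. This set has at least $A|X|$ out-neighbours in $\dG_{t_1}$. At most $3|X|$ of them lie in $Z$, and at most $2k|X|$ are lost with the deleted edges. So $X$ has at least $6|X|$ out-neighbours in $D$. Using $a_u$ in place of $b_u$ gives the same bound for in-neighbours.

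Let $F$ be the graph on $V(D)$ consisting of the remaining edges of $G$ with both ends outside $Z\cup R$. Any $m$ vertices of $D$ include at least $m/2$ vertices outside $Z\cup R$, and these have stationary measure at least the constant $\mu=m/2Kn$. We may assume that $\lambda\leq\mu/2$ and $d\geq4k/\mu^2$. By \eqref{eq:edges}, the number of edges of $F$ between two disjoint sets of size $m$ is then at least
\[
\mu^2dn/2-kn\geq\mu^2dn/4.
\]
Given $D_1,\dotsc,D_{i-1}$, the arcs of $D_i$ along edges of $F$ form a copy of $\vec F_p$. By Corollary~\ref{cor:sprinkle} and \eqref{eq:p}, $D\cup\vec F_p$ is Hamiltonian except with probability at most $4^ne^{-\kappa\mu^2n/4}$. Expanding the contracted vertices in a Hamilton cycle gives the cycle $C_i$.

There are at most $2^n(n^2+1)^{k|U|}\leq3^n$ choices for $R$ and the patches. Since $\kappa\to\infty$, the probability that the construction fails for at least one choice is at most
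\[
k\cdot12^ne^{-\kappa\mu^2n/4}=o(1).
\]
So with probability $1-o(1)$ it succeeds for $R=R_0$ and every $k$ local patches. For this choice of $R$, each arc taken from a digraph $D_i$ has its tail outside $R_0$, and so belongs to $\dG_{t_2}$.
\end{proof}

It remains to choose the patches. By Lemma~\ref{lem:rare}(iii) and Lemma~\ref{lem:expansion}, with probability $1-o(1)$,
\begin{equation}\label{eq:late}
\text{every vertex has at least $2k$ in-neighbours and $2k$ out-neighbours in $\dG_T$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
We may assume that $\epsilon\leq1/4$. Suppose that \eqref{eq:late} and the conclusions of Lemma~\ref{lem:rare} and Proposition~\ref{prop:patch} hold with $k=1$. By Lemma~\ref{lem:cover}, it is enough to consider $t\geq t_2$.

First let $t\leq T$, and let $U'$ be the set of rare vertices of degree at least $2$ in $\Gamma_t$. Each $u\in U'$ has an in-neighbour in $\dG_t$, because $u\neq W_0$. It also has an out-neighbour, as otherwise it was first reached at time $t$ and has degree $1$. Since $u$ has at least two neighbours in all, we can choose an in-neighbour $a_u$ and an out-neighbour $b_u\neq a_u$. This is a local patch, and the cycle given by Proposition~\ref{prop:patch} lies in $\dG_t$ and contains all the required vertices.

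By \eqref{eq:late}, the cycle found at time $T$ is a Hamilton cycle. It therefore serves for all later times.
\end{proof}

Theorem~\ref{thm:core} with $\epsilon=1/4$ gives the first statement of Theorem~\ref{thm:main}, since $\tau_2\geq\tau_1\geq3\tcov/4$ with probability $1-o(1)$ by Lemma~\ref{lem:cover}.

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
Take $\epsilon=1/4$. By Lemma~\ref{lem:cover} and \eqref{eq:late}, with probability $1-o(1)$ both of the times in the theorem lie between $t_2$ and $T$. For (i), choose $k$ disjoint pairs of neighbours of each $u\in U$ in $\Gamma_{\tau_{2k}}$, and order each pair arbitrarily. For (ii), choose the pairs so that each consists of an in-neighbour followed by an out-neighbour. In both cases we obtain $k$ local patches with $U'=U$. By Lemma~\ref{lem:rare}(ii) no two rare vertices are adjacent in $\Gamma_T$, so no edge is used by two of the patches. Proposition~\ref{prop:patch} now gives the cycles.
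\end{proof}

\section{Large minimum degree}
\label{sec:degree}

To finish the proof of Theorem~\ref{thm:main} we must compare $\tau_2$ with $\tau_1$. We do this by observing that a vertex of degree $1$ in the trace would have been the last vertex to be reached, had the walk skipped a few short detours.

\begin{lemma}\label{lem:onestep}
If $d/\log n\to\infty$, then $\tau_2=\tau_1+1$ with probability $1-o(1)$.
\end{lemma}

\begin{proof}
The last vertex $W_{\tau_1}$ has degree $1$ in $\Gamma_{\tau_1}$, and the next step raises its degree to $2$ with probability at least $1-1/d$. It remains to show that every other vertex is likely to have degree at least $2$ in $\Gamma_{\tau_1}$. By Lemmas~\ref{lem:expansion}, \ref{lem:cover} and~\ref{lem:rare}, with probability $1-o(1)$ this is true of $W_0$, and no vertex is visited more than $b=O(\log n)$ times up to time $\tau_1$.

Fix $v\neq W_0$. Let $\mathcal B_v$ be the set of possible walks $W_0\cdots W_{\tau_1}$ in which no vertex is visited more than $b$ times, and $v$ has degree $1$ but is not the last vertex. In such a walk $\omega$, all visits to $v$ are detours $a\,v\,a$ from a single neighbour $a$. Removing them gives a walk $\omega'$ which avoids $v$ and stops at the first time when it has visited every other vertex. Let $\mathcal L_v$ be the set of all walks from $W_0$ with these two properties.

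Write $\Prob(\omega)$ for the probability that the random walk begins with $\omega$. Then $\sum_{\omega'\in\mathcal L_v}\Prob(\omega')$ is the probability that $v$ is the last vertex to be reached. So the total of these sums over all $v$ is $1$.

Given $\omega'$ and the number $j\geq1$ of detours, there are at most $Kd$ choices for $a$, and at most $b^j$ ways to put the detours back so as to obtain a walk $\omega\in\mathcal B_v$. Each such walk has $\Prob(\omega)\leq d^{-2j}\Prob(\omega')$. Hence
\[
\sum_v\sum_{\omega\in\mathcal B_v}\Prob(\omega)\leq Kd\sum_{j\geq1}\Big(\frac b{d^2}\Big)^j=O\Big(\frac{\log n}{d}\Big)=o(1).\qedhere
\]
\end{proof}

We have not proved that the constant $1/2$ in Theorem~\ref{thm:core} is best possible, although we expect that it is. On $K_n$, a first moment calculation suggests that at earlier times there are two vertices which have each been visited once, from the same predecessor. No directed cycle can contain both.

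A more interesting question is how small $\lambda$ must be. M\"uyesser \cite{Muyesser} has shown that a regular graph of sufficiently large polylogarithmic degree is Hamiltonian as soon as $\lambda$ is bounded away from $1$. Does the trace of a random walk on such a graph still become Hamiltonian at time $\tau_2$?

\begin{thebibliography}{99}

\bibitem{AKS} M. Ajtai, J. Koml\'os and E. Szemer\'edi, First occurrence of Hamilton cycles in random graphs, \emph{Ann. Discrete Math.} 27 (1985), 173--178.

\bibitem{Aldous} D. Aldous, Threshold limits for cover times, \emph{J. Theoret. Probab.} 4 (1991), 197--211.

\bibitem{AF} D. Aldous and J. Fill, \emph{Reversible Markov Chains and Random Walks on Graphs}, unfinished monograph, 2002.

\bibitem{BL} B. Barber and E. Long, Random walks on quasirandom graphs, arXiv:1211.3296.

\bibitem{Bollobas} B. Bollob\'as, The evolution of sparse graphs, in \emph{Graph Theory and Combinatorics}, Academic Press, 1984, 35--57.

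\bibitem{BF} B. Bollob\'as and A. Frieze, On matchings and Hamiltonian cycles in random graphs, \emph{Ann. Discrete Math.} 28 (1985), 23--46.

\bibitem{CCIW} Y. Chen, Y. Chen, S. Im and Y. Wang, Hitting time for Hamilton cycles in pseudorandom graphs, arXiv:2603.05269.

\bibitem{CW} Y. Chen and Y. Wang, Note on the trace of random walks on pseudorandom graphs, arXiv:2602.10970.

\bibitem{DKN} N. Dragani\'c, M. Krivelevich and R. Nenadov, Rolling backwards can move you forward: on embedding problems in sparse expanders, \emph{Trans. Amer. Math. Soc.} 375 (2022), 5195--5216.

\bibitem{DMMPS} N. Dragani\'c, R. Montgomery, D. Munh\'a Correia, A. Pokrovskiy and B. Sudakov, Hamiltonicity of expanders: optimal bounds and applications, arXiv:2402.06603.

\bibitem{Friedman} J. Friedman, A proof of Alon's second eigenvalue conjecture and related problems, \emph{Mem. Amer. Math. Soc.} 195 (2008).

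\bibitem{FP} J. Friedman and N. Pippenger, Expanding graphs contain all small trees, \emph{Combinatorica} 7 (1987), 71--76.

\bibitem{Frieze} A. Frieze, An algorithm for finding Hamilton cycles in random directed graphs, \emph{J. Algorithms} 9 (1988), 181--204.

\bibitem{FKMP} A. Frieze, M. Krivelevich, P. Michaeli and R. Peled, On the trace of random walks on random graphs, \emph{Proc. London Math. Soc.} 116 (2018), 847--877.

\bibitem{HKP} C. Hoffman, M. Kahle and E. Paquette, Spectral gaps of random graphs and applications, \emph{Int. Math. Res. Not.} (2021), 8353--8404.

\bibitem{LP} C. Le\'on and F. Perron, Optimal Hoeffding bounds for discrete reversible Markov chains, \emph{Ann. Appl. Probab.} 14 (2004), 958--970.

\bibitem{McDiarmid} C. McDiarmid, Clutter percolation and random graphs, \emph{Math. Programming Stud.} 13 (1980), 17--25.

\bibitem{Mon1} R. Montgomery, Hamiltonicity in random directed graphs is born resilient, \emph{Combin. Probab. Comput.} 29 (2020), 900--942.

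\bibitem{Mon2} R. Montgomery, Spanning cycles in random directed graphs, \emph{Random Structures Algorithms} 65 (2024).

\bibitem{Muyesser} A. M\"uyesser, Hamiltonicity of mildly pseudorandom regular graphs, arXiv:2609.35766.

\end{thebibliography}

\end{document}
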